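# Existence of Boolean Algebras with Prescribed Endomorphisms

Claude

*Autonomous unpublished manuscript*

Finitely many elements and ultrafilters of a Boolean algebra can always be used to define endomorphisms of it. An algebra with no other endomorphisms is called endo-rigid (see 2.1). Shelah [Sh 1] obtained one from additional set-theoretic hypotheses, and Monk [M] obtained one of cardinality $2^{\aleph_0}$ in ZFC. Shelah [Sh 2] then used a black box to get a c.c.c. example in every infinite cardinality $\kappa=\kappa^{\aleph_0}$. The revised version [Sh 4] also gives reasons for regarding this restriction as natural.

I know of no earlier example above the continuum whose cardinality fails this equation. The simplest cases left over are $\beth_\omega$, and $\aleph_\omega$ under CH.

We shall show that the equation is not the right condition. The following are proved in ZFC.

(a) For $\kappa\ge 2^{\aleph_0}$, there is a c.c.c. endo-rigid algebra of cardinality $\kappa$ **if and only if** $\chi^{\aleph_0}\le\kappa$ for all $\chi<\kappa$ (4.1). So under the singular cardinal hypothesis (SCH), endo-rigid algebras exist in every cardinality $\geq2^{\aleph_0}$.

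(b) **Every monoid** is the endomorphism monoid of a Boolean algebra, up to the endomorphisms which cannot be avoided. That is, each endomorphism is pieced together from finitely many members of the monoid and finitely many ultrafilters (3.1).

(c) The algebras in (b) are openly generated, a weakening of projectivity. In particular, there are infinite openly generated compact spaces without nontrivial convergent sequences (3.10).

Statement (b) is a Boolean counterpart of the theorem of Corner and Göbel on endomorphism rings [CG], and of Trnková's work on nonconstant maps of connected spaces [T]. As far as I know, (b), (c) and the existence part of (a) for $\kappa<\kappa^{\aleph_0}$ are new. In (a), the case $\kappa=\kappa^{\aleph_0}$ is quoted from [Sh 2]. The necessity of the condition may overlap with the restrictions in [Sh 4], and I claim no priority for it. What remains open is stated in 4.4.

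As in [Sh 1], [M] and [Sh 2], an unwanted map is refuted by a clopen set whose preimage cannot exist. Here, however, no endomorphism is predicted and no list of omitted types is maintained. The algebra is given by explicit relations, read off from a colouring theorem of Shelah which is recalled in §1.

## §1. The combinatorial principle

**1.1 Definition.** A cardinal $\lambda$ is *good* if $\lambda=\nu^{++}$ for some regular $\nu$ with $\nu^{\aleph_0}=\nu$.

By Hausdorff's formula, a good $\lambda$ satisfies $\lambda^{\aleph_0}=\lambda$, and $\chi^{\aleph_0}<\lambda$ for all $\chi<\lambda$. So every family of $\lambda$ countable sets includes a $\Delta$-system of size $\lambda$. Also $(\chi^{\aleph_0})^{+++}$ is good for every $\chi\ge2$.

**1.2 The Colouring Theorem** (Shelah [Sh 3]; see also [R]). *Let $\lambda=\nu^{++}$, with $\nu$ regular and uncountable. There is $c:[\lambda]^2\to\lambda$ with the following property. If $\mathcal A$ is a family of $\lambda$ pairwise disjoint nonempty countable subsets of $\lambda$, and $\gamma<\lambda$, then there are distinct $A,A'\in\mathcal A$ such that $c\{\alpha,\alpha'\}=\gamma$ for all $\alpha\in A$, $\alpha'\in A'$.*

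This is a consequence of $\mathrm{Pr}_1(\nu^{++},\nu^{++},\nu^{++},\nu)$.

**1.3 Claim.** *For $c,\mathcal A,\gamma$ as in 1.2 and any $k<\omega$, there are $k$ members of $\mathcal A$ any two of which are as in 1.2.*

**Proof.** Apply 1.2 repeatedly, to obtain $\lambda$ disjoint pairs of members of $\mathcal A$ as there. The unions of these pairs form a family to which 1.2 applies again. After $t$ rounds we have $2^t$ members as required. ∎

**1.4 Explanation of the plan.** A point of our space will have many coordinates in $2^\omega$. To each disjoint sequence $\langle d_j:j<\omega\rangle$ of clopen sets we assign, using $c$, some finite tuples of these coordinates. Each tuple gets an extra bit. On $d_j$ this bit must equal the parity of $j$ wherever the members of the tuple share their first $j$ digits.

As there are more than $2^{\aleph_0}$ coordinates, any choice of points $y_j\in d_j$ makes one of the bits oscillate. A continuous map must reproduce the oscillation in its domain, and the colouring will show that it has only the intended ways of doing so.

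To reach a singular cardinal we join pieces of increasing size. The danger is that a large piece may imitate a small one. We prevent this by using longer tuples in the larger pieces.

## §2. Preliminaries on Boolean algebras

We identify a Boolean algebra $B$ with the algebra of clopen subsets of its Stone space $K$. The endomorphisms of $B$ are the maps $b\mapsto f^{-1}(b)$ for continuous $f:K\to K$. Constant maps correspond to ultrafilters.

**2.1 Definition.** Parts (1)–(3) follow [Sh 2].

1. For an endomorphism $h$, the ideal $\mathrm{ExKer}(h)$ consists of all $b_1\cup b_2$ such that $h(b_1)=0$ and $h(b)=b$ for every $b\le b_2$.
2. $B$ is *endo-rigid* if $B/\mathrm{ExKer}(h)$ is finite for every endomorphism $h$.
3. $B$ is *indecomposable* if no maximal ideal is generated by two disjoint nonprincipal ideals.
4. A subalgebra $A$ is *relatively complete* if above each $b\in B$ there is a least member of $A$. The algebra $B$, or the space $K$, is *openly generated* if the countable relatively complete subalgebras include a club in $[B]^{\aleph_0}$. This is equivalent to the Freese–Nation property; see [HS].

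**2.2 Definition.** Let a monoid $M$ act on $K$ by continuous maps. A *basic map* is a constant map $K\to K$ or a map $z\mapsto uz$ with $u\in M$. A map $f:K\to K$ is *$M$-simple* if $K$ has a finite clopen partition on each part of which $f$ agrees with a basic map.

**2.3 Lemma.**

1. *If every continuous $f:K\to K$ is $\{1\}$-simple, then $B$ is endo-rigid and indecomposable.*
2. *If $K$ has a nontrivial convergent sequence, then $B$ is not endo-rigid.*

**Proof.** (1) Let $h$ be induced by $f$. Let $P$ be the finite set of constants used by $f$, and $Z$ the union of the parts where the identity is used. If $b\cap P=\emptyset$, then $b\setminus Z$ and $b\cap Z$ witness $b\in\mathrm{ExKer}(h)$. So the quotient is finite.

If $B$ is decomposable, then for some $p$ the set $K\setminus\{p\}$ is a disjoint union of open sets $U_0,U_1$, both accumulating at $p$. The map which is the identity on $U_0$ and has value $p$ elsewhere is continuous. It is neither constant nor the identity on any neighbourhood of $p$, a contradiction.

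(2) Let $y_j\to y$, all these points being distinct, and choose disjoint clopen sets $U_j\ni y_j$. Let $f$ have value $y_{j+1}$ on $U_j$, and value $y$ elsewhere. Then $f$ is continuous; let $h$ be the induced endomorphism. If $y_{j+1}\in b\le U_{j+1}$, then $h(b)\ge U_j$, so $h(b)$ is neither $0$ nor $b$. Hence none of the disjoint elements $U_{j+1}$ belongs to $\mathrm{ExKer}(h)$. ∎

## §3. The construction

**3.1 Main Theorem.** *Let $M$ be a monoid. Let $\lambda_0<\lambda_1<\cdots$ be good cardinals with $|M|^{\aleph_0}<\lambda_0$, and let $\kappa=\sup_n\lambda_n$. Then there is a Boolean algebra $B$, with an action of $M$ by continuous maps on its Stone space $K$, such that:*

1. *$B$ is atomless, c.c.c., openly generated and of cardinality $\kappa$;*
2. *distinct members of $M$ agree on no nonempty open set, and no member of $M$ is constant on one;*
3. *every continuous map $K\to K$ is $M$-simple;*
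4. *for each $n\ge1$ there is an $M$-invariant clopen set $K^n$ which satisfies (1)–(3) with $\lambda_n$ in place of $\kappa$.*

Passing to endomorphisms reverses composition, so to realize $M$ by endomorphisms one applies the theorem to the opposite monoid. The proof runs through 3.9.

**Stage A: the coordinates.** Put $H_0=\lambda_0$ and $H_n=[\lambda_{n-1},\lambda_n)$ for $n\ge1$. Well order $I=M\times\kappa$ so that $(u,\alpha)<(v,\beta)$ whenever $\alpha<\beta$. Let
$$\mathcal E=\{\{u\}\times w:\ u\in M,\ w\in[H_n]^{n+2},\ n<\omega\}.$$
The members of $M\times H_n$, and the members of $\mathcal E$ included in $M\times H_n$, form *block $n$*.

Let $\Omega$ be the set of all
$$z=\big(\ell,\ \langle x_i:i\in I\rangle,\ \langle a_E:E\in\mathcal E\rangle\big),\qquad \ell\in\{1,2,\dots,\omega\},\quad x_i\in2^\omega,\quad a_E\in2,$$
such that, for $n\ge1$, the coordinates of block $n$ are zero unless $\ell=n$. We call block $n$, and its members, *alive at $\ell$* if $n=0$ or $n=\ell$. With the order topology on the values of $\ell$, the set $\Omega$ is a closed subspace of the product.

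The monoid acts on $\Omega$ by
$$\ell(vz)=\ell(z),\qquad x_{(u,\alpha)}(vz)=x_{(uv,\alpha)}(z),\qquad a_{\{u\}\times w}(vz)=a_{\{uv\}\times w}(z).$$
We write $x_\alpha$ for $x_{(1,\alpha)}$ and $a_w$ for $a_{\{1\}\times w}$. Thus $x_\alpha(uz)=x_{(u,\alpha)}(z)$.

For $J\subseteq I$, the restriction $z{\restriction}J$ consists of $\ell$, the $x_i$ with $i\in J$, and the $a_E$ with $E\subseteq J$. A set or function is *based on $J$* if it depends only on $z{\restriction}J$. On $\Omega$, or on a closed subspace, each clopen set is based on a finite set. Hence each continuous map into $2^\omega$ is based on a countable set.

**Stage B: the relations.** An *$n$-task* is a sequence $\bar d=\langle d_j:j<\omega\rangle$ of pairwise disjoint clopen subsets of $\Omega$, based on $M\times\lambda_n$, such that
$$d_j\subseteq\{\ell\ge j\}\ \text{ if }n=0,\qquad\qquad d_j\subseteq\{\ell=n\}\ \text{ if }n\ge1.$$
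A subsequence of an $n$-task, renumbered, is an $n$-task.

List the $n$-tasks as $\langle\bar d^{\,n,\gamma}:\gamma<\lambda_n\rangle$. Fix a countable $s(n,\gamma)\subseteq M\times\lambda_n$ on which all terms of $\bar d^{\,n,\gamma}$ are based. Let $c_n:[\lambda_n]^2\to\lambda_n$ be as in 1.2.

Say that $w\in[H_n]^{n+2}$ *serves* $\bar d^{\,n,\gamma}$ if $c_n$ has the constant value $\gamma$ on $[w]^2$ and $s(n,\gamma)\subseteq M\times\min w$. In this case, for $E=\{u\}\times w$ put
$$d_{E,k}=\{z:uz\in d_k^{\,n,\gamma}\},\qquad s(E)=\{(vu,\alpha):(v,\alpha)\in s(n,\gamma)\}.$$
If $w$ serves no task, put $d_{E,k}=\emptyset$ and $s(E)=\emptyset$. In both cases the sets $d_{E,k}$ ($k<\omega$) are pairwise disjoint and based on $s(E)$, and all members of $s(E)$ precede $\min E$.

Say that *$k$ triggers $E$ at $z$* if $z\in d_{E,k}$ and the $x_i(z)$, $i\in E$, all have the same first $k$ digits. At most one $k$ does so. Let $K$ be the set of $z\in\Omega$ such that, for all $E$ and $k$,
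$$\text{if $k$ triggers $E$ at $z$, then } a_E(z)\equiv k \pmod 2.\tag{$*$}$$
The set $K$ is closed and $M$-invariant. Let $B$ be its algebra of clopen sets, and let $K^n=K\cap\{\ell=n\}$ for $1\le n<\omega$.

**3.2 Notation.** A set $J\subseteq I$ is *closed* if $s(E)\subseteq J$ whenever $E\in\mathcal E$ and $E\subseteq J$.

Intersections and increasing unions of closed sets are closed. So is the union of a closed set with an initial segment of $I$. Every countable set is included in a countable closed set of the form $\Gamma\times A$: close off and pass to a product alternately, $\omega$ times.

For closed $J$, let $K_J$ be the compact space of those $z{\restriction}J$, $z\in\Omega$, which satisfy $(*)$ for all $E\subseteq J$. It is metrizable if $J$ is countable. Let $\pi_J:K\to K_J$ be the restriction map.

**3.3 Fact (canonical extensions).** Let $J\subseteq J'$ be closed, let $y\in K_J$, and let a *label* $r_i\in2^\omega$ be given for each $i\in J'\setminus J$. Extend $y$ as follows.

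- Put $x_i=r_i$ if $i$ is alive at $\ell(y)$, and $x_i=0$ otherwise.
- For $E\subseteq J'$ with $E\not\subseteq J$, define $a_E$ by recursion on $\max E$. It is the parity of $k$ if some $k$ triggers $E$, and $0$ otherwise.

The recursion is legitimate because $s(E)\subseteq J'$ precedes $E$. The result is a point $y'\in K_{J'}$, the *canonical extension* of $y$ by these labels. In particular, $\pi_J$ is onto.

If $J''\subseteq J'$ is closed, then $y'{\restriction}J''$ is the canonical extension of $y{\restriction}(J\cap J'')$ by the same labels. This is immediate by induction on $\max E$.

**3.4 Fact.** *Let $J$ be countable and closed, let $y\in K_J$, and let $G$ be a finite set consisting of constant maps and members of $M$. There are $z\in\pi_J^{-1}(y)$ and $\alpha\in H_0$ such that $x_\alpha(gz)\ne x_\alpha(g'z)$ whenever $g,g'\in G$ are distinct and not both constant.*

**Proof.** Take $\alpha\in H_0$ with $M\times\{\alpha\}$ disjoint from $J$. Give the indices $(u,\alpha)$, for $u\in G\cap M$, distinct labels which differ from the values of $x_\alpha$ at the constants in $G$. Then apply 3.3. ∎

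Every nonempty open set includes a fibre of some such $\pi_J$. So 3.1(2) holds and $B$ is atomless.

**3.5 Claim.** *For every closed $J$, the map $\pi_J$ is open.*

**Proof.** First let $i$ be the least index outside $J$, and let $J'=J\cup\{i\}$. We show that $K_{J'}\to K_J$ is open at a given $z\in K_{J'}$. If $i$ is not alive at $\ell(z)$, the new coordinates vanish near $z$ and this is clear. So assume it is alive.

A basic neighbourhood $W$ of $z$ is specified by three things: a neighbourhood $V$ of $z{\restriction}J$, the first $k$ digits of $x_i$, and the values $a_E$ for $E$ in a finite family $\mathcal F$ of sets with $i\in E\subseteq J'$. Increase $k$ so that $z\notin d_{E,j}$ for $E\in\mathcal F$ and $j>k$.

Choose $r\in2^\omega$ with the same first $k$ digits as $x_i(z)$, but different from $x_{i'}(z)$ for all $i'\in\bigcup\mathcal F\setminus\{i\}$. Choose $k'\ge k$ so that these differences show in the first $k'$ digits. Shrink $V$ so that $i$ is alive throughout $V$, and so that the points of $V$ agree with $z$ on

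- the first $k'$ digits of these $x_{i'}$;
- membership in $d_{E,j}$, for $E\in\mathcal F$ and $j\le k'$.

Given $y\in V$, put $x_i=r$. A number $j$ now triggers $E\in\mathcal F$ exactly when it does so at $z$. Indeed, for $j\le k$ the relevant data are the same, and no $j>k$ triggers $E$ at either point. We may therefore copy the values $a_E$, $E\in\mathcal F$, from $z$, and define the other new bits as in 3.3. This gives a point of $W$ over $y$, as required.

Now induction on the initial segments $S$ of $I$ shows that $K_{J\cup S}\to K_J$ is open. At a limit stage, every clopen set is the preimage of a clopen set from an earlier stage, and all the projections are onto. ∎

**3.6 Fact.** *Clause 3.1(1) holds, $\bigcup_nK^n$ is dense in $K$, and the algebra of $K^n$ has cardinality $\lambda_n$.*

**Proof.** The cardinalities follow by counting coordinates, since by 3.3 the $x_i$ that are alive can be chosen freely. Density follows from 3.5 for $J=\emptyset$.

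By 3.5, the algebra $B_J$ of clopen sets based on a closed $J$ is relatively complete. By 3.3, for closed $J,J'$ we have $B_J\subseteq B_{J'}$ only if $J\subseteq J'$. So the $B_J$ with $J$ countable and closed form a club, and $B$ is openly generated.

Let $\mathcal A$ be an antichain of nonzero elements of $B$. Closing off, find a countable closed $J$ such that each member of $B_J$ which meets $\bigcup\mathcal A$ meets a member of $\mathcal A\cap B_J$. If $b\in\mathcal A$, then $\pi_J^{-1}\pi_J(b)\in B_J$ meets some $b'\in\mathcal A\cap B_J$. Hence $b$ meets $b'$, so $b=b'$. Thus $\mathcal A\subseteq B_J$ is countable. ∎

**3.7 Fact.** *Every sequence of distinct points of $K$ has a subsequence $\langle y_j\rangle$ such that, for some $m$ and some $m$-task $\bar d$, we have $y_j\in d_j$ for all $j$.*

**Proof.** If infinitely many of the points lie in one $K^m$, keep those; their restrictions to $M\times\lambda_m$ are distinct. Otherwise let $m=0$ and arrange that $\ell(y_j)\ge j$, with the values $\ell(y_j)$ either all distinct or all equal to $\omega$. Again the restrictions to $M\times\lambda_m$ are distinct.

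In a zero-dimensional Hausdorff space, every injective sequence has a subsequence whose terms lie in pairwise disjoint clopen sets. Apply this to the restrictions, and intersect the sets obtained with $\{\ell=m\}$ or $\{\ell\ge j\}$ respectively. ∎

**3.8 Crucial Claim.** *For every continuous $f:K\to K$ there is a nonempty countable $\Gamma\subseteq M$ such that no points $p_j\in K$, numbers $n,m<\omega$ and $m$-task $\bar d$ satisfy all of the following:*

- (i) *either $n\ge1$ and every $p_j$ is in $K^n$, or $n=0$ and $\ell(p_j)\to\omega$;*
- (ii) *$f(p_j)\in d_j$ for all $j$;*
- (iii) *if $m=n$, then for each $u\in\Gamma$ we have $up_j\notin d_j$ for all but finitely many $j$.*

**Proof.**

*Part I: the choice of $\Gamma$.* For $\xi<\kappa$ choose a countable closed set $J_\xi=\Gamma_\xi\times A_\xi$, containing $(1,\xi)$, on which $x_\xi\circ f$ is based. For each $m$ there is $X_m\subseteq H_m$ of size $\lambda_m$ such that:

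- $\Gamma_\xi$ is the same set $\Gamma^m$ for all $\xi\in X_m$;
- the sets $A_\xi$, $\xi\in X_m$, form a $\Delta$-system with root $A^m$, and $\xi\notin A^m$;
- if $m\ge1$, then $A_\xi\setminus A^m$ is disjoint from $\lambda_{m-1}$ for $\xi\in X_m$.

The first clause uses $|M|^{\aleph_0}<\lambda_m$. The last is obtained by discarding at most $\lambda_{m-1}$ indices. The sets $J_\xi$, $\xi\in X_m$, then form a $\Delta$-system with the closed root $R^m=\Gamma^m\times A^m$. Let $\Gamma=\bigcup_m\Gamma^m$.

*Part II: passing to a subsequence.* Suppose (i)–(iii) hold. They persist when we pass to a subsequence of the pairs $(p_j,d_j)$. If $m=n$, we can arrange in addition:

- (iv) for each $u\in\Gamma$ there is $j(u)$ such that $up_j\notin d_k$ whenever $j,k\ge j(u)$.

To see this, fix $u$. Colour a pair $j<k$ by the first true statement among "$up_j\in d_k$", "$up_k\in d_j$" and "neither". As the $d_k$ are disjoint, the first two colours have no homogeneous triple. So Ramsey's theorem and (iii) give, inside any infinite set of indices, an infinite set which works for $u$. Now diagonalize over $\Gamma$.

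Choose a countable closed $R\supseteq R^m$ on which all the sets $f^{-1}(d_j)$ and $\{z\in K:uz\in d_j\}$, for $j<\omega$ and $u\in\Gamma$, are based. Pass to a further subsequence so that $p_j{\restriction}R$ converges to some $p\in K_R$. From now on the sequence is fixed. Let $\gamma$ be such that $\bar d=\bar d^{\,m,\gamma}$.

Discarding fewer than $\lambda_m$ members of $X_m$, we may assume that every $\xi\in X_m$ satisfies
$$J_\xi\cap R=R^m\qquad\text{and}\qquad s(m,\gamma)\subseteq M\times\xi.$$

*Part III: an oscillating bit.* Choose two disjoint countably infinite sets $L,L'\subseteq2^\omega$, both disjoint from $\{x_i(p):i\in R\}$. For each $\xi\in X_m$, label $J_\xi\setminus R^m$ injectively by members of $L$. Let $q_j^\xi\in K_{J_\xi}$ be the canonical extension of $p_j{\restriction}R^m$ by these labels.

The function $x_\xi\circ f$ has a constant value $t_\xi(j)$ on the fibre over $q_j^\xi$. There are only $2^{\aleph_0}$ possible sequences $t_\xi$. So we may assume that $t_\xi=t$ for all $\xi\in X_m$.

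Apply 1.3 to the disjoint sets $(A_\xi\setminus A^m)\cap\lambda_m$, each of which contains its index $\xi$. We obtain $w\subseteq X_m$ with $|w|=m+2$ such that

- (v) $c_m\{\alpha,\alpha'\}=\gamma$ whenever $\alpha,\alpha'<\lambda_m$ lie in $A_\xi\setminus A^m$ and $A_{\xi'}\setminus A^m$ respectively, for distinct $\xi,\xi'\in w$.

In particular, $w$ serves $\bar d$.

Let $b=\{z\in K:a_w(f(z))=1\}$. Choose a countable closed $J$, including $R$ and the $J_\xi$ for $\xi\in w$, on which $b$ is based. Keep the labels already given on the disjoint sets $J_\xi\setminus R^m$, $\xi\in w$. Label the rest of $J\setminus R$ injectively by members of $L'$.

Let $q_j\in K_J$ be the canonical extension of $p_j{\restriction}R$, and let $z_j\in K$ extend $q_j$. By the choice of $R$, we have $f(z_j)\in d_j$. By 3.3, $z_j{\restriction}J_\xi=q_j^\xi$, so $x_\xi(f(z_j))=t(j)$ for every $\xi\in w$. Thus $j$ triggers $\{1\}\times w$ at $f(z_j)$, and $(*)$ gives
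$$z_j\in b\iff j\text{ is odd}.$$
Since $b$ is clopen and based on $J$, it suffices for a contradiction to show that $\langle q_j\rangle$ converges in $K_J$.

*Part IV: convergence.* The coordinates based on $R$ converge. By (i), each $x_i(q_j)$ with $i\in J\setminus R$ is eventually constant. It remains to treat $a_E$ for $E\subseteq J$, $E\not\subseteq R$, and we use induction on $\max E$. It is enough to prove:

$(**)$ there is $k_0$ such that, for all large $j$, no $k\ge k_0$ triggers $E$ at $q_j$.

Indeed, for large $j$ the bit $a_E(q_j)$ is then determined by finitely many clopen conditions. These concern only $\ell$, the $x_i$, and bits preceding $E$, so they are eventually constant along the sequence.

Let $E$ be in block $n'$.

**Case 1: $n'\ne n$ and $n'\ge1$.** For large $j$ we have $\ell(q_j)\ne n'$, so nothing triggers $E$.

**Case 2: $n'=0\ne n$.** Here $\ell(q_j)=n$ and $d_{E,k}\subseteq\{\ell\ge k\}$. Take $k_0=n+1$.

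**Case 3: $n'=n$, and the limits $\lim_jx_i(q_j)$, $i\in E$, are not all equal.** Take $k_0$ so that two of these limits differ in their first $k_0$ digits.

**Case 4: $n'=n$, and these limits are all equal.** The members of $E$ are alive at every $q_j$, and one of them lies outside $R$. So the common limit is a label, and therefore $E\cap R=\emptyset$.

A label from $L'$ is used at most once. A label from $L$ is used at most once in each $J_\xi\setminus R^m$. So the $n+2$ members of $E$ lie in different sets $J_\xi\setminus R^m$ with $\xi\in w$. As $|w|=m+2$, this gives $n\le m$. If $n<m$, then $H_n\subseteq\lambda_{m-1}$, contrary to Part I. Hence $n=m$.

Write $E=\{u\}\times w'$. Then $u\in\Gamma$, and by (v) the colouring $c_n$ has the constant value $\gamma$ on $[w']^2$. So either all $d_{E,k}$ are empty, or $d_{E,k}=\{z:uz\in d_k\}$ for all $k$. In the latter case, the choice of $R$ gives
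$$z_j\in d_{E,k}\iff up_j\in d_k.$$
By (iv), we can take $k_0=j(u)$.

This proves $(**)$, and with it the claim. ∎

**3.9 Claim.** *Every continuous $f:K\to K$ is $M$-simple.*

**Proof.** Let $\Gamma=\{u_k:k<\omega\}$ be given by 3.8.

*Part I. For each $n\ge1$ there is a finite set $G_n$ of basic maps such that $f(z)\in\{gz:g\in G_n\}$ for all $z\in K^n$.*

Otherwise we can choose $p_j\in K^n$ inductively so that
$$f(p_j)\notin\{f(p_k):k<j\}\cup\{u_kp_j:k\le j\}.$$
By 3.7, after passing to a subsequence there is an $m$-task with $f(p_j)\in d_j$. Suppose $m=n$. Then $f(p_j)$ and the $u_kp_j$ lie in $K^n$, where points are separated by clopen sets based on $M\times\lambda_n$. So we can shrink $d_j$ to omit $u_kp_j$ for $k\le j$. Whether or not $m=n$, this contradicts 3.8.

*Part II. The set $G$ of basic maps which agree with $f$ on some nonempty open set is finite.*

By 3.6, each $g\in G$ agrees with $f$ on a nonempty clopen subset of some $K^n$. By 3.4 and Part I, it then belongs to $G_n$.

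Suppose $G$ is infinite. Then there are distinct $g_j\in G$, increasing numbers $n_j$, and nonempty clopen $U_j\subseteq K^{n_j}$ on which $f=g_j$. We may assume that the $g_j$ are all constant or all in $M$.

By 3.4, choose $p_j\in U_j$ so that $g_jp_j$ and $u_kp_j$ differ in a coordinate of block $0$ whenever $k\le j$ and $u_k\ne g_j$. The points $f(p_j)=g_jp_j$ are distinct: either they are distinct constants, or they lie in the distinct sets $K^{n_j}$.

By 3.7, pass to a subsequence and an $m$-task with $f(p_j)\in d_j$. If $m=0$, shrink $d_j$ to omit the finitely many points $u_kp_j$ just considered. Each $u\in\Gamma$ equals at most one $g_j$, so condition (iii) of 3.8 holds with $n=0$. This is again a contradiction.

*Part III.* For $g\in G$, let $F_g$ be the closure of the interior of $\{z:f(z)=gz\}$. When finitely many closed sets cover a space, the union of their interiors is dense. So by Part I the sets $F_g$ cover each $K^n$. By Part II and 3.6, they cover $K$.

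By the c.c.c., each $F_g$ is the closure of a countable union of clopen sets. Let all these clopen sets be based on a countable closed $J$. Since $\pi_J$ is open, each $F_g$ is a union of fibres of $\pi_J$.

For distinct $g,g'\in G$, the set $F_g\cap F_{g'}$ is therefore a union of fibres, on which $g=f=g'$. By 3.4 it is empty. So the $F_g$ form the required clopen partition. ∎

We have proved 3.1(1)–(3). Clause (4) follows from 3.6, because a continuous self-map of $K^n$ extends to $K$ by the identity. This finishes the proof of 3.1. ∎

**3.10 Conclusion.** *Suppose $\kappa>\operatorname{cf}\kappa=\aleph_0$ and $\chi^{\aleph_0}<\kappa$ for all $\chi<\kappa$. Then there is an atomless, c.c.c., openly generated, endo-rigid and indecomposable Boolean algebra of cardinality $\kappa$. Its Stone space has no nontrivial convergent sequence. The same holds for every good cardinal other than the least one.*

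**Proof.** By the remark after 1.1, $\kappa$ is a limit of good cardinals. Apply 3.1 with $M=\{1\}$, and then 2.3. For the last sentence use 3.1(4). ∎

## §4. The possible cardinalities

**4.1 Theorem.** *For $\kappa\ge2^{\aleph_0}$ the following are equivalent:*

1. *$\chi^{\aleph_0}\le\kappa$ for every $\chi<\kappa$;*
2. *there is an atomless, c.c.c., endo-rigid, indecomposable Boolean algebra of cardinality $\kappa$;*
3. *there is a c.c.c. endo-rigid Boolean algebra of cardinality $\kappa$.*

**Proof.** (1)⇒(2). Suppose first that $\operatorname{cf}\kappa>\aleph_0$, so $\kappa^{\aleph_0}=\kappa$. By Theorem 3.1 of [Sh 2] and [Sh 4], for every $\lambda$ of uncountable cofinality there is an algebra as in (2) of cardinality $\lambda^{\aleph_0}$. Take $\lambda=\kappa$. If instead $\operatorname{cf}\kappa=\aleph_0$, then König's theorem makes the inequalities in (1) strict, and 3.10 applies.

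(2)⇒(3) is trivial.

(3)⇒(1). Suppose (1) fails, and let $\mu$ be least with $\mu^{\aleph_0}>\kappa$. Then $2^{\aleph_0}<\mu<\kappa$. For $\chi<\mu$ we have $\chi^{\aleph_0}<\mu$, since otherwise $\mu^{\aleph_0}\le\chi^{\aleph_0}\le\kappa$. Consequently $\operatorname{cf}\mu=\aleph_0$. By the next claim, the Stone space of a c.c.c. algebra of cardinality $\kappa$ includes a Cantor set. By 2.3(2), the algebra is not endo-rigid. ∎

**4.2 Claim.** *Suppose $\mu>\operatorname{cf}\mu=\aleph_0$ and $\chi^{\aleph_0}<\mu$ for all $\chi<\mu$. Every c.c.c. algebra $B$ with $\mu<|B|<\mu^{\aleph_0}$ has a homomorphism onto the free algebra on $\aleph_0$ generators.*

**Proof.**

*Part I: an independent family of size $\mu$.* Choose infinite cardinals $\theta_n=\theta_n^{\aleph_0}$ increasing to $\mu$. Let $C$ be the completion of $B$. By the c.c.c., a subset of $C$ of size $\le\theta_n$ generates a complete subalgebra of size $\le\theta_n$. Also, the union of an increasing $\omega_1$-chain of complete subalgebras is a complete subalgebra.

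For a complete subalgebra $D$ and $b\in C$, let $\mathrm{pr}_D(b)$ be the least member of $D$ above $b$, and put
$$\sigma(b,D)=\mathrm{pr}_D(b)\cap\mathrm{pr}_D(1-b).$$
Every nonzero member of $D$ below $\sigma(b,D)$ meets both $b$ and $1-b$. The element $\sigma(b,D)$ decreases as $D$ increases, and it is zero only if $b\in D$.

Call $t\in C$ *$n$-wide* if for every complete subalgebra $D$ of size $\le\theta_n$ there is $b\in B$ with $t\le\sigma(b,D)$. If $t$ is not $n$-wide, fix a counterexample $D_n(t)$. Closing off $\omega_1$ times for each $n$, we find complete subalgebras $D_0\subseteq D_1\subseteq\cdots$ with $|D_n|\le\theta_n$, such that $D_n(t)\subseteq D_n$ whenever $t\in D_n$ is not $n$-wide.

As $|B|>\mu$, there is $b\in B\setminus\bigcup_nD_n$. The elements $t_n=\sigma(b,D_n)\in D_n$ are nonzero and decreasing. Each $t_n$ is $n$-wide, for otherwise $t_n\le\sigma(b,D_n(t_n))$ contradicts the choice of $D_n(t_n)$.

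Now choose $b_\alpha\in B$ by induction on $\alpha<\mu$. Let $n$ be least with $\alpha<\theta_n$. Let $D^\alpha$ be the complete subalgebra generated by all the $t_k$ and the earlier $b_\beta$. Choose $b_\alpha$ with $t_n\le\sigma(b_\alpha,D^\alpha)$.

Given $\alpha_1<\dots<\alpha_r<\theta_n$, start with $t_n$ and intersect successively with $b_{\alpha_1},\dots,b_{\alpha_r}$ or their complements. At step $i$ the current element lies in $D^{\alpha_i}$ and below $\sigma(b_{\alpha_i},D^{\alpha_i})$, so the result stays nonzero. Thus the $b_\alpha$ are independent.

*Part II: the homomorphism.* Let $F$ be the free algebra generated by the $b_\alpha$. By Sikorski's extension theorem, the identity on $F$ extends to a homomorphism $g$ from $B$ into the completion $F^c$. Each $g(b)$ is supported by a countable subset of $\mu$.

Identify $\mu$ with the tree $\mu^{<\omega}$, which has $\mu^{\aleph_0}$ branches. A countable set has infinite intersection with at most $2^{\aleph_0}$ branches. As $|B|\cdot2^{\aleph_0}<\mu^{\aleph_0}$, some branch $A$ has finite intersection with all the supports.

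Let $F'$ consist of the members of $F^c$ supported by $\mu\setminus A$. The range of $g$ lies in the algebra generated by $F'$ and $\{b_\alpha:\alpha\in A\}$, which is a free extension of $F'$. Map $F'$ onto $\{0,1\}$ by an ultrafilter, keep these $b_\alpha$ fixed, and compose with $g$. The result maps $B$ onto the free algebra on $\{b_\alpha:\alpha\in A\}$. ∎

**4.3 Conclusion.**

1. *In ZFC there are endo-rigid algebras of cardinality $(2^{\aleph_0})^{+\omega}$, and of every uncountable strong limit cardinality.*
2. *Under SCH there is an atomless, c.c.c., endo-rigid, indecomposable algebra in every cardinality $\kappa\ge2^{\aleph_0}$.*
3. *Under SCH and Martin's axiom, an infinite cardinal $\kappa$ is the cardinality of an endo-rigid algebra if and only if $\kappa\ge2^{\aleph_0}$. In particular, under GCH endo-rigid algebras exist in every uncountable cardinality.*

**Proof.** The cardinals in (1) satisfy 4.1(1). Under SCH, $\chi^{\aleph_0}\le\max(\chi^+,2^{\aleph_0})$ for every infinite $\chi$, which gives (2). Under Martin's axiom, a compact space of weight $<2^{\aleph_0}$ is sequentially compact, so (3) follows from (2) and 2.3(2). ∎

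By [Sh 2, 2.5], each cardinality in 4.1(1) also carries an algebra which is Hopfian and dual Hopfian without being rigid.

**4.4 Remark.** Below the continuum there can be no such arithmetic answer in ZFC. Martin's axiom excludes infinite examples there, while an endo-rigid algebra of cardinality $\aleph_1<2^{\aleph_0}$ is consistent (see [FSS]).

Two questions are not settled here. The first is whether an endo-rigid algebra *without* the c.c.c. can have a cardinality $\kappa\geq 2^{\aleph_0}$ violating 4.1(1); such cardinals exist only if SCH fails. The second is whether openly generated examples, and the realization of monoids, can be obtained in all sufficiently large cardinalities satisfying 4.1(1).
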